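\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\conv{\rightsquigarrow}
\newcommand\free{{\mathbb F}}
\newcommand\relfree{{\mathbb V}}
\newcommand\variety{{\mathcal V}}
\newcommand\comp{{\mathscr C}}
\newcommand\ab{{\mathrm{ab}}}
\newcommand\hl{\operatorname{hl}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Torsion{\operatorname{Torsion}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title[Components of virtually nilpotent groups]{The components of virtually nilpotent groups in the space of finitely generated groups}
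\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A group $G$ preforms a group $H$ if $H$ is a limit of markings of
  $G$. We prove the conjecture of Bartholdi and Erschler that the
  connected component of every virtually nilpotent group is directed
  for this preorder. In fact, all the $d$-generated groups of such a
  component preform a single $(d+1)$-generated group, and $d+1$ cannot
  be lowered in general.

  We then show that the component of a virtually nilpotent group
  consists exactly of the groups with the same positive universal
  theory. This was asked by the same authors for nilpotent groups.

  Finally, every solvable or linear group that is not virtually
  nilpotent lies within distance $3$ of a non-abelian free group. This
  completes the list of components that contain a solvable or a linear
  group.
\end{abstract}
\maketitle

\section{Introduction}

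We study the connected components of a preorder on finitely generated
groups that was introduced by Bartholdi and Erschler in~\cite{BE}. Let
$\free_k$ be the free group on $x_1,\dots,x_k$. For a $k$-tuple $g$ of
elements of a group, put $\ker g=\{w\in\free_k\colon w(g)=1\}$. Normal
subgroups $L_j$ of $\free_k$ \emph{converge} to $L$ if their indicator
functions converge pointwise. Every sequence has a convergent
subsequence.

\begin{definition}
  Let $G,H$ be finitely generated groups. Then $G$ \emph{preforms}
  $H$, written $G\conv H$, if for some $k$ there are a generating
  $k$-tuple $h$ of $H$ and generating $k$-tuples
  $g^{(1)},g^{(2)},\dots$ of $G$ such that $\ker g^{(j)}$ converges to
  $\ker h$.
\end{definition}

This relation is reflexive and transitive, and does not depend on the
choice of $h$; see~\cite[Lemmas~2.1 and~2.2]{BE}. Joining two groups
whenever one preforms the other, we obtain a graph, to which the words
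\emph{component} and \emph{distance} refer. An \emph{upper bound} of a
family of groups is a group that they all preform. A component is
\emph{directed} if each of its finite subsets has an upper bound. We
write $d(G)$ for the least number of generators of $G$.

\subsection{Upper bounds in a component}
Let $G$ be nilpotent, and suppose that $G$ and $G/\Torsion(G)$
generate the same variety. Bartholdi and Erschler prove that $G$ then
preforms the relatively free group of rank $k$ of that variety, for
every $k>d(G)$; see~\cite[Theorem~A and Proposition~4.6]{BE}. It
follows that the component of $G$ is directed. They conjecture, just
after their Theorem~A, that this conclusion holds for all virtually
nilpotent groups, and they record the problem
as~\cite[Question~8.4]{BE}. The further evidence they give is Guyot's
work~\cite{Guyot}, by which the groups preformed by the infinite
dihedral group form a directed set. We know of no later progress.

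Relatively free groups cannot serve as upper bounds in general: the
groups that generate a given nilpotent variety may fill infinitely
many components~\cite[Corollary~4.12]{BE}. We prove the conjecture with
other groups in their place, and with the same bound on the rank.

\begin{maintheorem}[= Theorem~\ref{thm:directed}]\label{thm:A}
  Let $\comp$ be the component of a finitely generated virtually
  nilpotent group $G$. For every $k>d(G)$ there is a $k$-generated
  group $U_k\in\comp$ such that
  \[H\conv U_k\quad\text{for all }H\in\comp\text{ with }d(H)<k.\]
  In particular, $\comp$ is directed and has diameter at most $2$.
\end{maintheorem}

The bound on the rank is sharp: two $2$-generated groups in one
component need not have a $2$-generated upper bound. Nor do
\emph{least} upper bounds always exist. Both facts are shown in
Example~\ref{ex:sharp}.

The group $U_k$ is explicit. Its relations are the words that vanish
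on a neighbourhood, in the profinite topology, of a generating
$k$-tuple $g$ of $G$. If $G$ is nilpotent, then $U_k$ is the subgroup
of $G\times\relfree_k$ generated by the pairs $(g_i,x_i)$, where
$\relfree_k$ is free in the variety generated by $G/\Torsion(G)$. This
subgroup is isomorphic to $\relfree_k$ when $G$ belongs to that
variety, which is the case treated in~\cite{BE}.

\subsection{The classification of components}
A \emph{positive universal sentence} has the form $\forall
x_1,\dots,x_k\,(\Phi)$, where $\Phi$ is built from equations $w=1$ by
conjunctions and disjunctions. Those that hold in $G$ make up its
\emph{positive universal theory}. This theory is constant on the
component of a virtually nilpotent group~\cite[Remark~2.9]{BE}, and
\cite[Question~8.2]{BE} asks whether it separates the components of
nilpotent groups. It does, and virtual nilpotency suffices.

\begin{maintheorem}[= Theorem~\ref{thm:theory}]\label{thm:B}
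  Let $G$ be a finitely generated virtually nilpotent group. A
  finitely generated group lies in the component of $G$ if and only if
  it has the same positive universal theory as $G$.
\end{maintheorem}

For nilpotent groups we also describe the components algebraically, by
means of Philip Hall's isologisms; see Corollary~\ref{cor:isologism}.

\subsection{Solvable and linear groups}
It is asked in~\cite[Question~8.1]{BE} whether all the remaining
groups form a single component, that of the non-abelian free groups.
Linear groups that are not virtually solvable are known to belong to
it, see~\cite{Akhmedov} and~\cite[\S6.2]{BE}. So are some particular
solvable groups, such as $\Z^2\wr\Z$ and the Baumslag--Solitar groups
$\mathbf{BS}(1,p)$ with $p\ge2$; see~\cite[Examples~6.19
and~6.23]{BE}. We settle the question for all virtually solvable
groups.

\begin{maintheorem}[= Corollary~\ref{cor:free}]\label{thm:C}
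  Let $G$ be a finitely generated group with a quotient that is
  virtually solvable or linear, but is not virtually nilpotent. Then
  there are groups $H,A$ and an integer $k\ge2$ with
  \[G\conv H,\qquad A\conv H,\qquad A\conv\free_k.\]
\end{maintheorem}

No shorter path to a non-abelian free group exists when $G$ is
finitely presented and virtually solvable, by~\cite[Remark~6.21]{BE}.

Consider two finitely generated groups, each of them virtually
solvable or linear. By Theorems~\ref{thm:B} and~\ref{thm:C}, they lie
in the same component if and only if they have the same positive
universal theory or neither is virtually nilpotent. We do not
settle~\cite[Question~8.1]{BE} for arbitrary groups;
see~\S\ref{s:questions}.

\section{Local identities and their first properties}\label{s:local}

Virtually nilpotent groups are assumed to be finitely generated
throughout. We use the following standard facts, for which
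see~\cite{Segal}. A virtually nilpotent group $G$ is finitely
presented and satisfies the maximal condition on subgroups. Hence two
such groups, each a quotient of the other, are isomorphic. The group
$G$ has a largest finite normal subgroup $T(G)$. It also has a
torsion-free nilpotent normal subgroup of finite index; we call any
such subgroup a \emph{lattice} of $G$. We write $\hl(G)$ for the
Hirsch length of $G$.

A lattice $N$ imbeds in its Malcev completion $N_\Q$, a unipotent
algebraic group over $\Q$ whose underlying variety is an affine space.
Completion is functorial and exact. The words \emph{closed} and
\emph{dense} will refer to the Zariski topology. Subgroups of finite
index in $N$ are dense.

If $G\conv H$ and $H$ is finitely presented, then $\ker
h\subseteq\ker g^{(j)}$ for large $j$. This gives epimorphisms
$\pi_j\colon H\to G$ such that each finite subset of $H$ is mapped
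injectively by almost all $\pi_j$. We call $(\pi_j)$ an
\emph{approximating sequence}. Conversely, the existence of such a
sequence implies $G\conv H$. Passing to a subsequence, we may assume
that the $\pi_j$ agree modulo any given normal subgroup of finite
index in $G$.

\subsection{Local identities}
Let $N$ be a lattice of $G$ and let $g\in G^k$. For $n\in N^k$ write
$ng=(n_1g_1,\dots,n_kg_k)$. For every $w\in\free_k$ we have
\begin{equation}\label{eq:poly}
  w(ng)=p_w(n)\,w(g),
\end{equation}
where $p_w(n)$ is a product of conjugates of the $n_i^{\pm1}$ by
elements of $G$ that do not depend on $n$. So $p_w\colon N^k\to N$ is
a polynomial map, and $\{n\in N^k\colon w(ng)=1\}$ is closed.

\begin{definition}
  A word $w\in\free_k$ is a \emph{local identity at $g$} if $w(ng)=1$
  for all $n\in N^k$. These words form a normal subgroup $I(g)=I_G(g)$
  of $\free_k$. We put $U(g)=\free_k/I(g)$.
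\end{definition}

Non-trivial local identities are coset identities in the sense of
Wilson and Zelmanov~\cite{WZ}. The intersection of two lattices is
dense in both, so $I(g)$ does not depend on $N$. In particular, it may
be computed in any subgroup of finite index that contains the entries
of $g$. If $\pi\colon G\to K$ is onto, then $\pi(N)$ contains a
lattice of $K$, so
\begin{equation}\label{eq:quotient}
  I_G(g)\subseteq I_K(\pi(g)).
\end{equation}
The group $U(g)$ is virtually nilpotent, because its finite-index
subgroup $\{w\colon w(g)\in N\}/I(g)$ imbeds in a cartesian power of
$N$.

The next lemma is the usual link between irreducibility and
discrimination; compare~\cite{BMR} and~\cite[\S4.1]{BE}.

\begin{lemma}\label{lem:generic}
  If $D=\{n\in N^k\colon ng\text{ generates }G\}$ is dense, then
  $G\conv U(g)$.
\end{lemma}
\begin{proof}
  A word outside $I(g)$ vanishes at $ng$ only for $n$ in a proper
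  closed subset. Since $N_\Q^k$ is irreducible, finitely many such
  subsets cannot cover $D$. So for every $j$ there is $n\in D$ such
  that $\ker(ng)$ and $I(g)$ contain the same words of length at most
  $j$.
\end{proof}

\begin{lemma}\label{lem:positive}
  Let $G$ be virtually nilpotent.
  \begin{enumerate}
  \item A finitely generated group that satisfies the positive
    universal theory of $G$ is a quotient of $U(g)$, for some tuple
    $g$ in $G$. In particular, it is virtually nilpotent.
  \item All groups in the component of $G$ are virtually nilpotent and
    have the same positive universal theory.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For~(1), let the group be $k$-generated. As $g$ ranges over $G^k$,
  only finitely many subgroups $I(g)$ occur, and each is the normal
  closure of a finite set. Hence `every $k$-tuple satisfies all the
  relations in one of the $I(g)$' is a positive universal sentence. It
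  holds in $G$, since $I(g)\subseteq\ker g$. Apply it to a generating
  tuple of the given group.

  For~(2), suppose $G\conv H$. Then $H$ satisfies the universal
  sentences true in $G$, by~\cite[Lemma~2.8]{BE}. By~(1) it is
  virtually nilpotent, hence finitely presented. So $G$ is a quotient
  of $H$, and the two positive universal theories agree. If instead
  $H\conv G$, then $H$ is a quotient of $G$. It is thus virtually
  nilpotent, and the first case applies with the roles exchanged.
\end{proof}

\begin{lemma}\label{lem:torsion}
  Let $\bar g$ be the image of $g\in G^k$ in $\bar G=G/T(G)$. Then
  \[I_G(g)=\ker g\cap I_{\bar G}(\bar g).\]
  Consequently the kernel of $U(g)\to U(\bar g)$ is isomorphic to the
  subgroup $W(g)=\{w(g)\colon w\in I(\bar g)\}$ of $T(G)$.
\end{lemma}
\begin{proof}
  One inclusion follows from~\eqref{eq:quotient}. For the other, note
  that $N\cap T(G)=1$, so $N$ maps onto a lattice of $\bar G$. If
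  $w\in\ker g\cap I(\bar g)$, then $w(ng)\in T(G)$ for all $n\in N^k$,
  while $w(ng)\in N$ by~\eqref{eq:poly}. Hence $w(ng)=1$.
\end{proof}

If $G$ is nilpotent, then $\bar G$ is a lattice of itself, so $I(\bar
g)$ is the set of identities of $\bar G$ in $k$ letters. This gives
the description of $U(g)$ as a subgroup of $G\times\relfree_k$ stated
in the introduction.

\subsection{The margin}
The following notion is modelled on Hall's marginal
subgroups~\cite{Hall}.

\begin{definition}
  The \emph{margin} $M(G)$ of a virtually nilpotent group $G$ is the
  set of $z\in G$ such that, for every tuple $g$ of any length, $I(g)$
  is unchanged when any one entry of $g$ is multiplied on the left by
  $z$.
\end{definition}

This is a characteristic subgroup, and it contains every lattice. So
$G/M(G)$ is finite, and $I(g)$ depends only on the image of $g$ in
that finite group.

\begin{lemma}\label{lem:margin}
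  If virtually nilpotent groups $G,H$ lie in the same component, then
  there is an isomorphism $G/M(G)\to H/M(H)$ such that $I_G(g)=I_H(h)$
  whenever the images of the tuples $g$ and $h$ correspond under it.
\end{lemma}
\begin{proof}
  The conclusion defines an equivalence relation, so by
  Lemma~\ref{lem:positive} we may assume $G\conv H$. Let $N$ be a
  lattice of $G$, and let $(\pi_j)$ be an approximating sequence whose
  terms agree modulo $N$. The subgroup $N'=\pi_j^{-1}(N)$ does not
  depend on $j$. The $\pi_j$ imbed it in a cartesian power of $N$, so
  it is a lattice of $H$.

  Put $\pi=\pi_1$, and consider $h\in H^k$ and $w\in I_G(\pi(h))$. For
  $n\in(N')^k$, each tuple $\pi_j(nh)$ is congruent to $\pi(h)$ modulo
  $N$. So every $\pi_j$ kills $w(nh)$, and $w(nh)=1$. Together
  with~\eqref{eq:quotient}, this gives $I_H(h)=I_G(\pi(h))$ for all
  tuples $h$. It follows that $M(H)=\pi^{-1}(M(G))$, and $\pi$ induces
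  the required isomorphism.
\end{proof}

\section{Upper bounds for virtually nilpotent groups}\label{s:bounds}

In this section $G$ is virtually nilpotent and $N$ is a lattice of
$G$. We put $P=G/N$ and $\Lambda=\Z P$, and let $\Delta$ be the
augmentation ideal of $\Lambda$. Modules are left modules, and a
subscript $\Q$ on a module means tensoring with $\Q$.

Suppose that the image $(p_1,\dots,p_k)$ of $g\in G^k$ generates $P$.
Let $R$ be the kernel of the resulting map $\free_k\to P$, and define
$\partial\colon\Lambda^k\to\Delta$ on the standard basis by
$\partial(e_i)=p_i-1$. This map is onto. The Magnus imbedding
$x_i\mapsto(e_i,p_i)$ induces an isomorphism
\begin{equation}\label{eq:magnus}
  \free_k/[R,R]\;\cong\;\{(v,p)\in\Lambda^k\rtimes P\colon\partial(v)=p-1\},
\end{equation}
which identifies the relation module $R^\ab$ with $\ker\partial$;
see~\cite{Magnus,Gruenberg}. We shall also use that a subgroup of a
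nilpotent group is the whole group as soon as it maps onto the
abelianization.

\subsection{Density of generating tuples}

\begin{lemma}\label{lem:dense}
  Let $g$ be a generating $k$-tuple of $G$, with $k>d(G)$. Then
  $D=\{n\in N^k\colon ng\text{ generates }G\}$ is dense.
\end{lemma}
\begin{proof}
  Put $L=\Hom_\Lambda(R^\ab,N^\ab)$. For $n\in N^k$, evaluation at
  $ng$ induces an element $f_n\in L$, and $n\in D$ if and only if
  $f_n$ is onto. Write $f_1$ for the element induced by $g$ itself.
  Reading~\eqref{eq:poly} modulo $[N,N]$, we get $f_n=f_1+\beta(n)$,
  where $\beta(n)$ is the restriction to $R^\ab$ of the map
  $\Lambda^k\to N^\ab$ that sends $e_i$ to the class of $n_i$. The map
  $\beta\colon N^k\to L$ is a homomorphism. Since $R^\ab_\Q$ is a
  direct summand of $\Lambda_\Q^k$, the image of $\beta$ contains $mL$
  for some $m\ge1$.

  Let $S$ be the set of surjective maps in $f_1+\beta(N^k)$. It
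  contains $f_1$. Let $Z$ be the closure of the image of $S$ in the
  vector space $L_\Q$. We claim that $Z=L_\Q$.

  Let $\epsilon$ be an endomorphism of the module $R^\ab$ with
  $\epsilon^2=0$. For $f\in S$ and $j\in\Z$, the map
  $f\circ(1+jm\epsilon)$ is onto and is congruent to $f$ modulo $mL$,
  so it lies in $S$. Hence $f\circ(1+t\epsilon)\in Z$ for all
  $t\in\Q$. It follows that $Z$ is invariant under composition with
  $1+\epsilon$, for every endomorphism $\epsilon$ of $R^\ab_\Q$ of
  square zero.

  Now $R^\ab_\Q\oplus\Delta_\Q\cong\Lambda_\Q^k$. The same formula,
  for a generating $(k-1)$-tuple of $G$, shows that
  $N^\ab_\Q\oplus\Delta_\Q$ is a quotient of $\Lambda_\Q^{k-1}$. So if
  a simple $\Lambda_\Q$-module occurs $a$ times in $N^\ab_\Q$ and $b$
  times in $R^\ab_\Q$, then $a<b$. On the corresponding isotypic
  components, a surjection $R^\ab_\Q\to N^\ab_\Q$ is given by an
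  $a\times b$ matrix of rank $a$ over a division ring. Since $a<b$,
  such a matrix can be brought to the form $(1\mid0)$ by adding
  multiples of columns to other columns. Each of these operations is a
  composition with some $1+\epsilon$ as above. Therefore $Z$ contains
  all surjections. They form a non-empty open subset of $L_\Q$, and
  the claim follows.

  Finally, $\beta$ extends to a surjective morphism of unipotent
  groups $\beta_\Q\colon N_\Q^k\to L_\Q$, whose kernel is the closure
  of $\ker\beta$. We have $D=\beta^{-1}(S-f_1)$, so the closure of $D$
  contains the fibres of $\beta_\Q$ above a dense subset of $L_\Q$. As
  a map of varieties, $\beta_\Q$ is the projection
  $L_\Q\times\ker\beta_\Q\to L_\Q$. Hence $D$ is dense.
\end{proof}

\subsection{Changing the generating tuple}
To compare different tuples we need a cancellation property of
$\Delta$. Results of this type are classical,
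see~\cite{Gruenberg,Linnell,Warfield}; we include a proof of the form
that we use. Call two tuples in a module \emph{equivalent} if one is
obtained from the other by repeatedly adding to an entry a
$\Lambda$-multiple of another entry.

We use two facts of Bass~\cite{Bass} on an Artinian ring $\Gamma$. If
$\Gamma a+\mathfrak b=\Gamma$ for a left ideal $\mathfrak b$, then
$a+\mathfrak b$ contains a unit. Moreover, every invertible matrix
over $\Gamma$ is the product of a matrix
$\operatorname{diag}(1,\dots,1,u)$ and of elementary matrices.

\begin{lemma}\label{lem:cancel}
  Suppose that $k\ge3$ and that the module $\Delta$ is generated by
  $k-1$ elements. Then all generating $k$-tuples of $\Delta$ are
  equivalent.
\end{lemma}
\begin{proof}
  We first show:
  \begin{itemize}
  \item[$(*)$] if a finite module $X$ is generated by $\ell-1$
    elements, then all its generating $\ell$-tuples are equivalent.
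  \end{itemize}
  Indeed, $X$ is a module over a finite quotient $\Gamma$ of
  $\Lambda$. Two epimorphisms $\Gamma^\ell\to X$ differ by an
  automorphism of $\Gamma^\ell$, by the uniqueness of projective
  covers and the Krull--Schmidt theorem. Fix a generating tuple with
  last entry $0$. It is unchanged by
  $\operatorname{diag}(1,\dots,1,u)$, so every generating tuple is
  equivalent to it.

  Call $v\in\Delta$ \emph{good} if $\Delta/\Lambda v$ is finite and
  generated by $k-2$ elements. By~$(*)$, applied to $\Delta/\Lambda
  v$, two generating $k$-tuples with the same good first entry $v$ are
  equivalent.

  Next, every generating tuple $(v_1,\dots,v_k)$ is equivalent to one
  with a good first entry. To see this, put $r=\#P$. By~$(*)$, applied
  to $\Delta/r\Delta$, we may assume $v_k\in r\Delta$. Put $Y=\Lambda
  v_2+\dots+\Lambda v_k$. The module $\Delta_\Q$ is a quotient of
  $\Lambda_\Q$, so by Bass's first fact it is generated by $v_1+y$ for
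  some $y\in Y_\Q$. This is an open condition on $y$, so we may take
  $y\in rY$. Replace $v_1$ by $v_1+y$. Then $X=\Delta/\Lambda v_1$ is
  finite. For a prime $p$ dividing $r$, the module $X/pX$ is generated
  by $v_2,\dots,v_{k-1}$. For any other prime it is cyclic, because
  $\Delta/p\Delta$ is then a direct summand of $\Lambda/p\Lambda$. By
  Nakayama's lemma and the Chinese remainder theorem, $X$ is generated
  by $k-2$ elements.

  It remains to compare two generating tuples with good first entries
  $v$ and $v'$. Choose $y_2,\dots,y_{k-1}$ that generate $\Delta$
  together with $v$. The first tuple is equivalent, successively, to
  \[(v,y_2,\dots,y_{k-1},0),\qquad(v,y_2,\dots,y_{k-1},v'),\qquad
  (v',y_2,\dots,y_{k-1},-v),\]
  and the last of these is equivalent to the second tuple.
\end{proof}

\begin{proposition}\label{prop:unique}
  Let $k>d(G)$. The groups $U(g)$, for the $k$-tuples $g$ that
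  generate $G$ modulo $M(G)$, are all isomorphic to one group
  $U_k(G)$. Moreover $G\conv U_k(G)$.
\end{proposition}
\begin{proof}
  The last assertion follows from the first and from
  Lemmas~\ref{lem:generic} and~\ref{lem:dense}. If $G$ is finite, then
  $I(g)=\ker g$ and $M(G)=1$, so $U(g)\cong G$. If $G=\Z$, then
  $U(g)=\Z^k$. We may therefore assume $k\ge3$.

  Let $g,g'$ be two such tuples. By Gasch\"utz's
  lemma~\cite{Gaschutz}, a generating $k$-tuple of a quotient of a
  finite $k$-generated group lifts to a generating tuple of that
  group. Apply this to $P\to G/M(G)$. Without changing $I(g)$ or
  $I(g')$, we may thus assume that $g$ and $g'$ generate $G$ modulo
  $N$. Let $R,\partial$ and $R',\partial'$ be attached to them as
  above.

  Since $P$ is generated by $k-1$ elements, so is $\Delta$.
  Lemma~\ref{lem:cancel} gives an automorphism $\theta$ of $\Lambda^k$
  with $\partial'\theta=\partial$. By~\eqref{eq:magnus}, the map
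  $(v,p)\mapsto(\theta v,p)$ is an isomorphism
  $\free_k/[R,R]\to\free_k/[R',R']$ compatible with the projections to
  $P$. Lift it to an endomorphism $\phi$ of $\free_k$.

  For every $n\in N^k$ we have $\phi(x_i)(ng')\equiv g_i$ modulo $N$.
  Hence $\phi(I(g))\subseteq I(g')$, and $\phi$ induces a homomorphism
  $U(g)\to U(g')$. Its image contains the nilpotent group $R'/I(g')$,
  because $\phi(R)[R',R']=R'$. The image also maps onto $P$, so the
  homomorphism is onto. By symmetry, each of $U(g),U(g')$ is a
  quotient of the other, so they are isomorphic.
\end{proof}

\begin{theorem}\label{thm:directed}
  If $H$ lies in the component of the virtually nilpotent group $G$,
  and $k>\max(d(G),d(H))$, then $U_k(H)\cong U_k(G)$. In particular
  $H\conv U_k(G)$.
\end{theorem}
\begin{proof}
  Let $g$ be a generating $k$-tuple of $G$. Lemma~\ref{lem:margin}
  gives a $k$-tuple $h$ that generates $H$ modulo $M(H)$ and satisfies
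  $I_H(h)=I_G(g)$. Apply Proposition~\ref{prop:unique} to $G$ and to
  $H$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
  Let $(a,b)\in(\Z/5)^2$ act on $C=\Z/11\times\Z/31$ as multiplication
  by $(3^a,2^b)$. For $i=1,2$ let $G_i=C\rtimes\Z^2$, where $\Z^2$
  acts through $\chi_i(a,b)=(a,ib)\bmod5$. Let
  $H_i=C\rtimes(\Z\times\Z/5^i)$, the action being through reduction
  modulo $5$.

  These four groups are $2$-generated and lie in one component. The
  groups $G_1,G_2$ have no $2$-generated upper bound, and $H_1,H_2$
  have no least upper bound.
\end{example}
\begin{proof}
  Let $c,c'$ generate the two factors of $C$, and let $s,t$ be the
  standard basis of $\Z^2$. The commutator of $sc'$ and $tc$ generates
  $C$, so these two elements generate $G_i$. For $j=1,2,\dots$, the
  identity of $C$ and the map $(a,b)\mapsto(a+5jb,ib)$ define an
  epimorphism from $G_i$ to either of $H_1,H_2$. These epimorphisms
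  form approximating sequences. So each of $H_1,H_2$ preforms each of
  $G_1,G_2$.

  The groups $H_1,H_2$ have different abelianizations. The derived
  subgroup of $G_i$ is the cyclic group $C$, on which $(\Z/5)^2$ acts
  faithfully. So an isomorphism $G_1\to G_2$ would induce
  $\sigma\in\mathbf{GL}_2(\Z)$ with $\chi_2\sigma=\chi_1$. This would
  give $2\det\sigma\equiv1\pmod5$, which is impossible.

  Observe that if $K\conv K'$ are virtually nilpotent and
  $\hl(K')\le\hl(K)$, then $K\cong K'$. Indeed, the terms of an
  approximating sequence have finite kernel, and almost all of them
  are injective on $T(K')$.

  An upper bound of $G_1,G_2$ has finite derived subgroup, as an
  approximating sequence shows. If it is $2$-generated, its Hirsch
  length is at most $2$, so it is isomorphic to both $G_1$ and $G_2$,
  a contradiction. A least upper bound of $H_1,H_2$ would preform
  $G_1$ and $G_2$, and would have Hirsch length $1$ or $2$. In the
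  first case it would be isomorphic to both $H_i$, and in the second
  to both $G_i$.
\end{proof}

\section{Positive universal theories}\label{s:theory}

Lemma~\ref{lem:positive}(1) lets us pass between two groups with the
same positive universal theory in three moves: to a subgroup of finite
index, within a component, and to a quotient. We construct a
complexity that none of these moves increases, and that drops whenever
the component changes.

\subsection{A monotone invariant}
Let $G$ be virtually nilpotent. The Fitting subgroup of $\bar
G=G/T(G)$ is torsion-free, so it is a lattice of $\bar G$. Its
preimage $E(G)$ is the largest finite-by-nilpotent normal subgroup of
$G$. For $k>d(G)$ put
\[\nu_k(G)=\bigl([G:E(G)],\ \hl(U_k(G)),\ \#T(U_k(G)),\ [G:M(G)]\bigr).\]
We order these quadruples lexicographically.

\begin{lemma}\label{lem:constant}
  If $G,H$ lie in the same component and $k>\max(d(G),d(H))$, then
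  $\nu_k(G)=\nu_k(H)$.
\end{lemma}
\begin{proof}
  The last three coordinates agree by Theorem~\ref{thm:directed} and
  Lemma~\ref{lem:margin}. The first does not involve $k$, so to treat
  it we may assume $G\conv H$. Then $G$ is a quotient of $H$, and
  $[G:E(G)]\le[H:E(H)]$.

  Take an approximating sequence whose terms agree modulo $E(G)$, and
  put $E'=\pi_j^{-1}(E(G))$. Some term $\gamma_c(E(G))$ of the lower
  central series is finite. Every $\pi_j$ maps $\gamma_c(E')$ into it,
  so $\gamma_c(E')$ is finite too. Hence $E'\subseteq E(H)$, which
  gives the opposite inequality.
\end{proof}

\begin{lemma}\label{lem:monotone}
  Let $K$ be a quotient of $G$ or a subgroup of finite index in $G$,
  and let $k>\max(d(G),d(K))$. Then $\nu_k(K)\le\nu_k(G)$. If equality
  holds, then $K$ and $G$ lie in the same component.
\end{lemma}
\begin{proof}
  Suppose first that $K$ is a quotient. Then $[K:E(K)]\le[G:E(G)]$.
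  By~\eqref{eq:quotient} there is an epimorphism $U_k(G)\to U_k(K)$,
  so the second coordinate does not increase either. If the second
  coordinates agree, the kernel of this epimorphism is finite, and its
  order is the ratio of the third coordinates. If those agree as well,
  then $U_k(G)\cong U_k(K)$. In that case $G$ and $K$ lie in the same
  component, and $\nu_k(K)=\nu_k(G)$ by Lemma~\ref{lem:constant}.

  Suppose now that $K$ has finite index in $G$. Since $K\cap
  E(G)\subseteq E(K)$, we have $[K:E(K)]\le[G:E(G)]$. We may assume
  equality, and then $KE(G)=G$. Let $g$ and $g'$ be generating
  $k$-tuples of $G$ and $K$ respectively. Their images $\bar g,\bar
  g'$ both generate $\bar G$ modulo a lattice, namely its Fitting
  subgroup. Proposition~\ref{prop:unique} gives
  \[U(\bar g)\cong U_k(\bar G)\cong U(\bar g').\]
  This group has no non-trivial finite normal subgroup, since an
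  approximating sequence would carry one to $\bar G$. By
  Lemma~\ref{lem:torsion}, the groups $U_k(G)=U(g)$ and $U_k(K)=U(g')$
  therefore have the same Hirsch length, and their largest finite
  normal subgroups are isomorphic to $W(g)$ and $W(g')$. Here both
  tuples are viewed in $G$.

  Write $g'_i=v_i(g)$ with $v_i\in\free_k$. If $w\in I(\bar g')$, then
  $w(v_1,\dots,v_k)$ belongs to $I(\bar g)$, and its value at $g$ is
  $w(g')$. Hence $W(g')\subseteq W(g)$, and the third coordinate does
  not increase.

  Finally $K\cap M(G)\subseteq M(K)$, so $[K:M(K)]\le[G:M(G)]$.
  Equality forces $KM(G)=G$. In that case $g'$ generates $G$ modulo
  $M(G)$, and Proposition~\ref{prop:unique} gives $U_k(K)\cong
  U_k(G)$.
\end{proof}

\begin{theorem}\label{thm:theory}
  Let $G$ be virtually nilpotent. A finitely generated group $H$ lies
  in the component of $G$ if and only if $G$ and $H$ have the same
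  positive universal theory.
\end{theorem}
\begin{proof}
  One implication is Lemma~\ref{lem:positive}(2). Suppose that the
  theories agree. By Lemma~\ref{lem:positive}(1), $H$ is a quotient of
  $U(g)$ for some tuple $g$ in $G$. Let $K$ be the subgroup generated
  by $g$ and a lattice $N$ of $G$. Append elements of $N$ to $g$ so as
  to get a generating tuple $g^+$ of $K$, of length greater than
  $d(K)$. Deleting the new letters maps $I(g^+)$ into $I(g)$. So $H$
  is a quotient of $K'=U(g^+)$, and $K\conv K'$ by
  Proposition~\ref{prop:unique}.

  For all large $k$, Lemmas~\ref{lem:constant} and~\ref{lem:monotone}
  give
  \[\nu_k(H)\le\nu_k(K')=\nu_k(K)\le\nu_k(G).\]
  The group $H$ is virtually nilpotent, so by symmetry
  $\nu_k(G)\le\nu_k(H)$ for all large $k$. Both inequalities above are
  thus equalities. By Lemma~\ref{lem:monotone}, the groups $H,K',K,G$
  lie in one component.
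\end{proof}

\subsection{Nilpotent groups and isologisms}
We recall Hall's definitions~\cite{Hall}. Let $\variety$ be a variety,
and let $\variety(G)$ be the corresponding verbal subgroup of $G$. The
\emph{marginal subgroup} $\variety^*(G)$ consists of those $z\in G$
such that multiplying an entry of a tuple $g$ by $z$ never changes
$w(g)$, for $w$ an identity of $\variety$. Groups $G,H$ are
\emph{$\variety$-isologic} if there are isomorphisms
\[\alpha\colon G/\variety^*(G)\to H/\variety^*(H),\qquad
\beta\colon\variety(G)\to\variety(H)\]
such that $\beta(w(g))=w(h)$ for all identities $w$ of $\variety$ and
all tuples $g,h$ that correspond under $\alpha$.

\begin{corollary}\label{cor:isologism}
  Two finitely generated nilpotent groups $G,H$ lie in the same
  component if and only if $G/\Torsion(G)$ and $H/\Torsion(H)$
  generate the same variety $\variety$, and $G,H$ are
  $\variety$-isologic.
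\end{corollary}
\begin{proof}
  Let $\variety$ be generated by $G/\Torsion(G)$. By
  Lemma~\ref{lem:torsion}, $I_G(g)=\ker g\cap\variety(\free_k)$. So,
  for identities $w,w'$ of $\variety$, we have $w(g)=w'(g')$ if and
  only if $w(x)w'(y)^{-1}$ is a local identity at the concatenated
  tuple $(g,g')$. These two facts give $M(G)=\variety^*(G)$.

  If $H$ lies in the component of $G$, take $\alpha$ from
  Lemma~\ref{lem:margin}. Applied to the tuples $(1,\dots,1)$, that
  lemma shows that $H/\Torsion(H)$ generates $\variety$. Applied to
  concatenated tuples, it shows that $\beta(w(g))=w(h)$ defines an
  isomorphism. Conversely, an isologism gives $I_G(g)=I_H(h)$ for
  corresponding tuples. Then $U_k(G)\cong U_k(H)$ for large $k$, by
  Proposition~\ref{prop:unique}.
\end{proof}

\section{Solvable and linear groups}\label{s:free}

\subsection{Linear groups}
The following lemma is essentially known. For linear groups
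see~\cite{Akhmedov} and~\cite[\S6.2]{BE}; the passage from a subgroup
of finite index is used in~\cite{ABGM,AM} to prove that large groups
have infinite girth. We need generating tuples of bounded length, so
we give a proof. It rests on a theorem of Breuillard and
Gelander~\cite[Theorem~1.1]{BG}: a finitely generated linear group,
over any field, either is virtually solvable or has a Zariski dense
free subgroup of finite rank.

\begin{lemma}\label{lem:linear}
  Let $G$ be finitely generated. If a subgroup of finite index in $G$
  has a linear quotient that is not virtually solvable, then $G$
  preforms a non-abelian free group.
\end{lemma}
\begin{proof}
  Inducing, we get a linear representation $\rho$ of $G$ whose image
  is not virtually solvable. Let $f\in G^m$ lift a basis of a dense
  free subgroup of $\rho(G)$; necessarily $m\ge2$. Let $s_1,\dots,s_d$
  generate $G$. Consider finitely many non-trivial words
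  $w\in\free_{d+m}$. By~\cite[Lemma~6.1]{BE}, there is a $d$-tuple $y$
  in the free group $\langle f\rangle$ with $\rho(w(y,f))\neq1$ for
  all of them. This is an open condition on $\rho(y)$, so it also
  holds for some $y\in s_1\langle f\rangle\times\dots\times s_d\langle
  f\rangle$. For such a $y$, the tuple $(y,f)$ generates $G$. Hence
  $G\conv\free_{d+m}$.
\end{proof}

\subsection{Solvable groups}
We write $(\beta,\alpha)\in K\rtimes K^\times$ for the affine map
$z\mapsto\alpha z+\beta$ of a field $K$. The third step of the proof
below adapts the argument by which~\cite[Example~2.16]{BE} shows
$(A*B)\wr C\conv(A\times B)\wr C$.

\begin{proposition}\label{prop:affine}
  Let $G$ be finitely generated. Suppose that a subgroup $G_0$ of
  finite index admits a homomorphism $\rho\colon G_0\to K\rtimes
  K^\times$ whose image is not virtually nilpotent. Then there are
  groups $H,A$ such that $G\conv H$, $A\conv H$, and $A$ preforms a
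  non-abelian free group.
\end{proposition}
\begin{proof}
  We may assume $G_0$ normal. Let $X\ni1$ be a transversal of $G_0$,
  with the right action $(x,g)\mapsto x\cdot g$ of $G$ on cosets. Let
  $s_1,\dots,s_d$ generate $G$.

  The image of $G_0$ in $K^\times$ is an infinite finitely generated
  abelian group. So, for each $x\in X$, the $t\in G_0$ such that
  $xtx^{-1}$ has an image of finite order in $K^\times$ form a
  subgroup of infinite index. Finitely many such subgroups cannot
  cover $G_0$; choose $t$ outside them. Choose also $u\in[G_0,G_0]$
  with $\rho(u)\neq1$. We may write
  \begin{gather*}
    \rho\bigl(xs_i(x\cdot s_i)^{-1}\bigr)=(\beta_{x,i},\alpha_{x,i}),\\
    \rho(xtx^{-1})=((1-\lambda_x)p_x,\lambda_x),\qquad
    \rho(xux^{-1})=(u_x,1),
  \end{gather*}
  where every $\lambda_x$ has infinite order and $u_1\neq0$. Replacing
  $t$ by a power, we assume that the group
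  $\Omega=\langle\lambda_x\colon x\in X\rangle$ is free abelian. Let
  $\mathcal O$ be the subring of $K$ generated by $u_1^{-1}$ and all
  $\alpha_{x,i}^{\pm1},\beta_{x,i},p_x,u_x$.

  Let $F$ be the free group on letters
  $c_1,\dots,c_d,\tau,a_1,a_2,a_3$. Let $c_i$ act on $X$ as $s_i$, and
  let the other letters act trivially. The stabilizer $R$ of $1\in X$
  is normal of finite index in $F$. We shall define homomorphisms on
  $R$ by \emph{labellings}: to each $x\in X$ and each letter we assign
  a group element, the label of the corresponding edge out of $x$ in
  the Schreier graph. A word $w\in R$ is sent to the product of the
  labels along the loop that it spells at $1$, with inverses for edges
  crossed backwards.

  \smallskip\emph{Step 1: a generic limit of $G$.} For
  $n=(n_0,\dots,n_3)\in\Z^4$ define an epimorphism $\pi_n\colon F\to
  G$ by
  \[c_i\mapsto s_i,\qquad\tau\mapsto t^{n_0},\qquad
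  a_i\mapsto t^{n_i}ut^{-n_i}.\]
  In the group ring $\mathcal O[\Omega^4]$, write $[\mu]_i$ for the
  element $\mu\in\Omega$ placed in the factor $i\in\{0,1,2,3\}$. Let
  $\sigma_n\colon\mathcal O[\Omega^4]\to K$ be the $\mathcal
  O$-algebra map with $[\mu]_i\mapsto\mu^{n_i}$. The labels at $x$
  \[c_i\mapsto(\beta_{x,i},\alpha_{x,i}),\qquad
  \tau\mapsto\bigl((1-[\lambda_x]_0)p_x,[\lambda_x]_0\bigr),\qquad
  a_i\mapsto([\lambda_x]_iu_x,1)\]
  define a homomorphism $\tilde\rho\colon R\to\mathcal
  O[\Omega^4]\rtimes(\mathcal O^\times\times\Omega)$, where the last
  $\Omega$ is the factor numbered $0$. Applying $\sigma_n$ to both
  coordinates of $\tilde\rho(w)$ gives $\rho(\pi_n(w))$.

  Distinct elements of $\Omega^4$ define distinct characters
  $n\mapsto\prod_i\mu_i^{n_i}$ of $\Z^4$, and distinct characters are
  linearly independent. So no non-zero element of $\mathcal
  O[\Omega^4]$ is killed by all $\sigma_n$. This ring is a countable
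  domain. There is therefore a sequence $n(j)$ such that each non-zero
  element is killed by $\sigma_{n(j)}$ for only finitely many $j$.
  Passing to a subsequence, let $\ker\pi_{n(j)}$ converge to $L$. Then
  \[G\conv F/L\qquad\text{and}\qquad L\subseteq\ker\tilde\rho\subseteq R.\]

  \smallskip\emph{Step 2: two wreath products.} Let $\Bbbk$ be the
  quotient of $\mathcal O$ by a maximal ideal. It is a finite field,
  in which $u_1\neq0$. Choose a homomorphism $\psi\colon\Omega\to\Z$
  with $e:=\psi(\lambda_1)>0$. Let $B=\Bbbk_1*\Bbbk_2*\Bbbk_3$ be the
  free product of three copies of the additive group of $\Bbbk$, on
  which $\Bbbk^\times$ acts by scaling each factor. Put
  \[W=B^{(\Z)}\rtimes(\Bbbk^\times\times\Z),\qquad
  \overline W=(\Bbbk^3)^{(\Z)}\rtimes(\Bbbk^\times\times\Z).\]
  Here $\Bbbk^\times$ acts on the values of finitely supported
  functions, and $\Z$ acts by shifts. Define $\theta\colon R\to W$ by
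  the following labels at $x$. The letter $c_i$ has label
  $\alpha_{x,i}\in\Bbbk^\times$, and $\tau$ has label
  $\psi(\lambda_x)\in\Z$. If $\lambda_x=\lambda_1$, the label of $a_i$
  is the function equal to $u_x\in\Bbbk_i$ on $\{0,\dots,e-1\}$ and
  trivial elsewhere. Otherwise the label of $a_i$ is trivial. Let
  $\bar\theta\colon R\to\overline W$ be obtained from $\theta$ by
  abelianizing $B$.

  We claim that $\bar\theta$ factors through $\tilde\rho$. View
  $\mathcal O[\Omega^4]$ as a free module over the group ring of the
  factor $0$, with the monomials in the other three factors as a
  basis. Take the coefficients of
  $[\lambda_1]_1,[\lambda_1]_2,[\lambda_1]_3$, send them to
  $\Bbbk[y^{\pm1}]=\Bbbk^{(\Z)}$ by $[\mu]_0\mapsto y^{\psi(\mu)}$,
  and multiply them by $1+y+\dots+y^{e-1}$. Together with the map
  $\mathcal O^\times\times\Omega\to\Bbbk^\times\times\Z$, this defines
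  a homomorphism to $\overline W$ that carries the labels of
  $\tilde\rho$ to those of $\bar\theta$. This proves the claim, so
  $L\subseteq\ker\bar\theta$.

  Let $J$ be the intersection of the conjugates of $\ker\theta$ in
  $F$, and put $A=F/(L\cap J)$.

  \smallskip\emph{Step 3: a common limit of $G$ and $A$.} Let $\phi$
  be the automorphism of $F$ that fixes $\tau$ and the $c_i$, and
  sends $a_i$ to $\tau^ia_i\tau^{-i}$. It preserves each coset of $R$.
  The labels of $\theta\phi^j$ are those of $\theta$, except that the
  labels of $a_i$ are shifted by $ije$.

  Fix $w\in R$. The $B^{(\Z)}$-coordinate of $\theta\phi^j(w)$ is a
  product of functions, each of which has values in some $\Bbbk_i$ and
  is supported at a distance from $ije$ bounded in terms of $w$. For
  large $j$ the three regions are disjoint. Each value of the product
  then lies in a single $\Bbbk_i$, on which abelianization is
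  injective. So, for large $j$,
  \begin{equation}\label{eq:apart}
    \bar\theta\phi^j(w)=1\quad\text{implies}\quad\theta\phi^j(w)=1.
  \end{equation}
  Let $V$ be a transversal of $R$ in $F$, and take $j$ so large
  that~\eqref{eq:apart} holds for all $vwv^{-1}$ with $v\in V$. If
  $\phi^j(w)\in L$, then all $\phi^j(vwv^{-1})$ lie in
  $L\subseteq\ker\bar\theta$, and hence in $\ker\theta$. As
  $\phi^j(V)$ is again a transversal, we get $\phi^j(w)\in J$.

  Thus every $w\in F$ belongs, for large $j$, to both or to neither of
  $\phi^{-j}(L)$ and $\phi^{-j}(L\cap J)$; for $w\notin R$ it belongs
  to neither. Along a subsequence, the two sequences converge to the
  same limit $L'$. With $H=F/L'$, we have $G\conv F/L\conv H$ and
  $A\conv H$.

  \smallskip\emph{Step 4: $A$ preforms a free group.} Let $F'$ be
  obtained from $F$ by adding letters $b_1,b_2,b_3$ that act trivially
  on $X$, and let $R'$ be the stabilizer of $1$ in $F'$. Define
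  retractions $\kappa_j\colon F'\to F$ by
  \[\kappa_j(b_i)=\prod_{r=0}^{2j}\tau^ra_i\tau^{-r}.\]
  Let $L''$ be a limit of a subsequence of $\kappa_j^{-1}(L\cap J)$.
  Then $L''\subseteq R'$ and $A\conv F'/L''$.

  Define $\eta\colon R'\to B\rtimes\Bbbk^\times$ by labels at $x$ as
  follows: $c_i$ has label $\alpha_{x,i}$; the letter $b_i$ has label
  $u_x\in\Bbbk_i$ if $\lambda_x=\lambda_1$; all other labels are
  trivial. For $\theta\kappa_j$, the label of $b_i$ at $x$ is a
  function that is constant on $\{0,\dots,(2j+1)e-1\}$, equal there to
  the label of $b_i$ for $\eta$. The labels of the $a_i$ stay supported
  in $\{0,\dots,e-1\}$. So, for fixed $w\in R'$ and large $j$, we
  obtain $\eta(w)$ from $\theta\kappa_j(w)$ by evaluating the function
  at $je$ and dropping the $\Z$-coordinate. Since
  $J\subseteq\ker\theta$, it follows that $L''\subseteq\ker\eta$.

  The finite-index subgroup $R'/L''$ of $F'/L''$ therefore maps onto
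  $\eta(R')$. This group is linear, since $B\rtimes\Bbbk^\times$ is
  finitely generated and virtually free. It is not virtually solvable,
  since the $\eta(b_i)$ generate a free product of three non-trivial
  cyclic groups. By Lemma~\ref{lem:linear}, $F'/L''$ preforms a
  non-abelian free group, and so does $A$.
\end{proof}

\begin{corollary}\label{cor:free}
  The conclusion of Proposition~\ref{prop:affine} holds for every
  finitely generated group $G$ with a quotient that is virtually
  solvable or linear, but not virtually nilpotent.
\end{corollary}
\begin{proof}
  If the quotient is not virtually solvable, take $H=A=G$ and use
  Lemma~\ref{lem:linear}. Otherwise we use the following consequence
  of work of Groves, proved in~\cite[Theorem~1.6 and
  \S\S4--5]{Breuillard}. A finitely generated solvable group that is
  not virtually nilpotent has a subgroup of finite index that maps to
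  $K\rtimes K^\times$, for some field $K$, with an image that is not
  virtually nilpotent. Pull such a subgroup back to $G$, and apply
  Proposition~\ref{prop:affine}.
\end{proof}

\section{Open problems}\label{s:questions}

A full classification of components now depends only
on~\cite[Question~8.1]{BE}, which asks whether all groups that are not
virtually nilpotent lie in one component. As pointed out there, this
is tied to Olshansky's problem on finitely presented relatively free
groups. The following case seems a natural next step after
Theorem~\ref{thm:C}.

\begin{question}
  Is every finitely generated elementary amenable group either
  virtually nilpotent or within distance $3$ of a non-abelian free
  group?
\end{question}

Theorem~\ref{thm:A} gives a cofinal chain $U_k\conv
U_{k+1}\conv\cdots$ in each component of virtually nilpotent groups,
but does not describe the order below that chain. In view of
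Example~\ref{ex:sharp}, we ask:

\begin{question}
  In which components of virtually nilpotent groups does every pair of
  groups have a least upper bound?
\end{question}

\end{document}
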